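# The pebbling threshold of an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekmetjev, Brightwell, Czygrinow and Hurlbert showed that every graph sequence has a pebbling threshold. In this paper we locate it. Whenever the threshold is at least linear in the number $n$ of vertices, and in particular for all graphs of bounded degree, we determine it up to a constant factor from one extremal unsolvable distribution per root. Below the linear range we determine it up to a polylogarithmic factor by a first moment calculation on multisets of $O(\lg^2 n)$ pebbles. Both estimates can be computed in deterministic quasi-polynomial time. As corollaries we obtain a formula in terms of ball sizes for graphs of subexponential growth, and the threshold version of Graham's product conjecture for graphs of bounded degree.

## 1 Introduction

All graphs $G$ are finite, simple and connected, with vertex set $V$ of size $n\ge2$. We write $d(u,v)$ for distance, $N[A]$ for the closed neighborhood of $A$, and $\lg$ for $\log_2$. The letters $c$ and $C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$.

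### 1.1 Pebbling

A *distribution* is a vector $x$ of nonnegative integers indexed by $V$, or equivalently a multiset of vertices. Its size is $|x|$, and $x(A)=\sum_{v\in A}x_v$. A *pebbling step* takes two pebbles off a vertex and puts one on a neighbor. The distribution is *$r$-solvable* if some sequence of steps leaves a pebble on the root $r$, and *solvable* if this holds for every root. Deciding $r$-solvability is NP-complete [13].

### 1.2 Random Distributions

Let $\tau(G)$ be the least $t$ for which at least half of the distributions of size $t$ are solvable. This model was introduced in [6]. Bekmetjev, Brightwell, Czygrinow and Hurlbert [3] proved that $\tau(G_n)$ is a threshold for every graph sequence $(G_n)$: a uniformly random distribution of size $t$ is almost surely solvable if $t\gg\tau(G_n)$, and almost surely unsolvable if $t\ll\tau(G_n)$.

Their theorem does not say where the threshold lies, and that question has been studied one family at a time. The bounds for paths in [3] were improved several times, leading to the following result of Moews [14]. Part (b) was obtained independently by Bushaw and Kettle [5].

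**Theorem 1.1.**

(a) *Every graph satisfies $c\sqrt n\le\tau(G)\le Cn2^{\sqrt{2\lg n}}/\sqrt{\lg n}$, and every order of growth in this range occurs.*

(b) *The path satisfies $\tau(P_n)\asymp n2^{\sqrt{\lg n}}/\sqrt{\lg n}$.*

The order of the threshold is also known for such families as grids of fixed dimension [5] and squares of cliques [4]. Our aim is to treat all graphs. Different mechanisms govern the threshold above and below $n$, so we estimate $\max\{\tau,n\}$ and $\min\{\tau,n\}$ separately.

The pebbling number is found by maximizing the sum of the entries of an unsolvable distribution. For the threshold we maximize a truncated product. For $\lambda\ge1$ put
$$w_\lambda(x)=\prod_{v\in V}\min\Big\{1,\frac{x_v+1}{\lambda}\Big\},\qquad \phi_r(\lambda)=\max\{w_\lambda(x)\mid x\text{ is $r$-unsolvable}\}.$$
The function $\phi_r$ is continuous and $\phi_r(1)=1$. The root always contributes the factor $1/\lambda$, so $\phi_r(a\lambda)\le\phi_r(\lambda)/a$ for $a\ge1$. Hence there is a unique $\Lambda=\Lambda(G)\in(1,n]$ with
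$$\sum_{r\in V}\phi_r(\Lambda)=1 .$$

**Theorem 1.2.** *Every graph satisfies $\max\{\tau(G),n\}\asymp n\Lambda(G)$. For graphs of bounded maximum degree, $\tau(G)=\Theta(n\Lambda(G))$.*

For the lower range, set $h=\lceil2\lg n\rceil$ and $k=4h^2$. Let $q_r$ be the least $q$ for which there is a random $r$-solvable distribution $L$ with
$$\Pr[L\ge S]\le q^{|S|}\quad\text{for all multisets $S$ with }|S|\le k, \tag{1}$$
and let $Q(G)=\max_rq_r$.

By linear programming duality, $q<q_r$ exactly when the multisets of size at most $k$ can be given weights $f(S)\ge0$ such that $\sum_Sf(S)q^{|S|}<1$, while $\sum_{S\le x}f(S)\ge1$ for every $r$-solvable $x$. Thus $Q$ is the best first moment lower bound that counts only small multisets.

**Theorem 1.3.** *Every graph satisfies $\frac12nQ(G)\le\min\{\tau(G),n\}\le CnQ(G)\lg^{22}n$. Consequently*
$$c\,nQ(G)\Lambda(G)\le\tau(G)\le C\,nQ(G)\Lambda(G)\lg^{22}n .$$

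Without the restriction $|S|\le k$, the number $q_r$ would be a multiset form of Talagrand's fractional expectation threshold [16]. For families of sets, that quantity is within a logarithmic factor of the threshold [8]; see also [11, 15]. The new point in Theorem 1.3 is that multisets of size $O(\lg^2n)$ suffice, although a solution may need polynomially many pebbles. We have not optimized the exponent 22. The factor cannot be made constant, since an example in Section 4 has a gap of order at least $\lg n/\lg\lg n$.

Because solvability is NP-complete, direct simulation is not an efficient way to estimate $\tau$. Our proofs give an algorithm.

**Theorem 1.4.** *There is a deterministic algorithm, running in time $2^{O(\lg^4n)}$, that computes $\max\{\tau(G),n\}$ within a constant factor and $\tau(G)$ within a factor $O(\lg^{22}n)$.*

Often $\Lambda$ can be read off from distances alone. For $\lambda>0$ and a root $r$, let $R$ be the least nonnegative real number with $\lambda\sum_v2^{-\max\{d(v,r),R\}}\le1$, and put
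$$\psi_r(\lambda)=2^{-\sum_v\max\{R-d(v,r),\,0\}} .$$
Let $\Gamma(G)$ be the largest $\lambda$ with $\sum_r\psi_r(\lambda)\ge1$, and let $W(G)=\max_r\sum_v2^{-d(v,r)}$.

**Corollary 1.5.** *Every graph satisfies $\Gamma\le\Lambda\le\min\{2W\Gamma,\ C(1+\Gamma\lg n)\}$. If $W$ is bounded then $\tau(G)=\Theta(n\Gamma(G))$.*

The last statement applies whenever balls of radius $j$ have size $O(\gamma^j)$ for a fixed $\gamma<2$. For the cycle, for instance, $\lambda=\Gamma$ corresponds to $R^2=\lg n+O(1)$. Then $\Gamma\asymp2^R/R$, which gives the order in Theorem 1.1(b).

Czygrinow and Hurlbert [7] asked which pairs of sequences satisfy $\tau(G_1\Box G_2)=O(\tau(G_1)\tau(G_2))$. This is the threshold version of Graham's conjecture. They proved it for grids, and Bushaw and Kettle [5] showed that it fails for cubes.

**Corollary 1.6.** *We have $\Lambda(G_1\Box G_2)\le2\max\{\Lambda(G_1),\Lambda(G_2)\}$. Hence $\tau(G_1\Box G_2)=O(\tau(G_1)\tau(G_2))$ for any two sequences whose thresholds are at least linear, and in particular for any two sequences of bounded degree.*

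Section 2 collects some standard facts. Section 3 proves Theorem 1.2 and its corollaries, and Section 4 proves Theorems 1.3 and 1.4. Only finitely many graphs have a given order, so in proving the theorems we assume that $n$ is large.

## 2 Preliminaries

The *geometric distribution of mean $\mu$* is the random distribution $D$ with independent entries and $\Pr[D_v\ge j]=(\mu/(1+\mu))^j$. A sharper form of the next lemma appears in [14].

**Lemma 2.1.** *If $D$ is solvable with probability at least $3/4$, then $\tau\le2n\mu$. If it is solvable with probability at most $1/4$, then $\tau\ge n\mu/16$.*

*Proof.* Given its size, $D$ is uniform. The proportion of solvable distributions of size $t$ is nondecreasing in $t$, because adding a pebble at $v$ with probability proportional to $x_v+1$ preserves uniformity. So, with $\alpha=\Pr[|D|\ge\tau]$, the probability that $D$ is solvable lies between $\alpha/2$ and $(1+\alpha)/2$.

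In the first case $\alpha\ge1/2$, and Markov's inequality applies. In the second case $\alpha\le1/2$, and we may assume $n\mu>16$. Chebyshev's inequality gives $\Pr[|D|<n\mu/2]\le4/(n\mu)+4/n<1/2$, so $\tau>n\mu/2$. ◇

We describe solutions in two ways. A *tree for $v$* is a rooted binary tree whose nodes are labeled by vertices. Its root has label $v$, and each internal node has two children, whose common label is adjacent to its own. Tracing a pebble back to its origins shows that $x$ is $v$-solvable exactly when it contains the multiset of leaf labels of some tree for $v$.

If $G$ has maximum degree $\Delta$, there are at most $(4\Delta)^{j-1}$ trees for $v$ with $j$ leaves. Taking $\mu=1/(8\Delta)$, we see that $D$ is $v$-solvable with probability at most $\sum_{j\ge1}(4\Delta)^{j-1}\mu^j\le1/4$. Therefore
$$\tau(G)\ge n/(128\Delta). \tag{2}$$

A *flow* is a nonnegative real function $F$ on the arcs of $G$, that is, on ordered pairs of adjacent vertices. For a nonnegative real vector $x$, the *balance* at $v$ is
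$$x_v+\sum_uF(u,v)-2\sum_uF(v,u).$$
The flow is *feasible* if all balances are nonnegative and the balance at $r$ is at least 1. A distribution is $r$-solvable exactly when it has a feasible integer flow (see [13]). Indeed, deleting a directed cycle only raises balances, and an acyclic flow can be carried out in topological order.

## 3 Thresholds above $n$

### 3.1 Holes

Fix a root $r$. A *region* is a set $I\ni r$ that induces a connected subgraph, and we put $b(I)=|N[I]|$. If each vertex is kept independently with probability $1/2$, then the component of $r$ equals $I$ with probability $2^{-b(I)}$. Hence, whatever the degrees of $G$,
$$\sum_I2^{-b(I)}\le1 . \tag{3}$$
In particular, at most $2^m$ regions have $b(I)\le m$.

Given $I$, write $O=V\setminus I$ and $B=N[I]\setminus I$. An *extension* of $I$ is a set $J\subseteq O$, possibly empty, such that $I\cup J$ is a region. Put $\beta(J)=|N[J]\setminus I|$. Unions of extensions are extensions, $\beta$ is subadditive, $|J|\le\beta(J)$, and $b(I\cup J)\le b(I)+\beta(J)$.

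A *potential* is a function on $O$ of the form
$$g(v)=\max_{u\in B}y_u2^{-d_O(u,v)},$$
where all $y_u\ge0$ and $d_O$ is the possibly infinite distance in $G[O]$. Adjacent vertices $u,v\in O$ satisfy $g(u)\le2g(v)$.

**Lemma 3.1.** *Let $a$ be a nonnegative vector with $a(J)\le\alpha\beta(J)$ for every extension $J$. Then every potential satisfies $\sum_Oa_vg(v)\le2\alpha\sum_Og(v)$.*

*Proof.* For $s>0$ the set $J_s=\{v\mid g(v)>s\}$ is an extension. Indeed, if it contains $v$, then it contains a shortest path in $G[O]$ from $v$ to the vertex of $B$ attaining the maximum. Also $N[J_s]\setminus I\subseteq J_{s/2}$. Thus $a(J_s)\le\alpha|J_{s/2}|$, and we integrate over $s$. ◇

Call a nonnegative real vector *$I$-solvable* if it has a feasible flow that is integral on all arcs with an end in $I$. The next lemma shows that the pebbles outside $I$ matter only through potentials. In part (b) the numbers $z_v-2$ may be negative, so we use a fixed point argument of the kind familiar from market equilibria. The final rounding follows [12].

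**Lemma 3.2.** *Let $x$ be $I$-solvable, and let $z$ be a nonnegative vector with $z\ge x$ on $I$.*

(a) *If $\sum_Ox_vg(v)\le\sum_Oz_vg(v)$ for every potential, then $z$ is $I$-solvable.*

(b) *If $z$ is integral and $\sum_Ox_vg(v)\le\sum_O(z_v-2)g(v)$ for every potential, then $z$ is $r$-solvable.*

*Proof.* We may assume $O\ne\emptyset$. Put $\kappa=0$ in (a) and $\kappa=2$ in (b). Take a flow $F$ showing that $x$ is $I$-solvable. We keep $F$ on the arcs with an end in $I$ and rebuild it inside $O$.

For $v\in O$, let $e_v$ be the flow from $I$ to $v$, let $f_v$ be twice the flow from $v$ to $I$, and let $s_v=z_v-\kappa+e_v$. Multiply the balance inequalities of $x$ on $O$ by a potential $g$ and add them. An arc inside $O$ contributes $F(u,v)(g(v)-2g(u))\le0$. The hypothesis therefore gives
$$\sum_Os_vg(v)\ge\sum_O(x_v+e_v)g(v)\ge\sum_Bf_vy_v . \tag{4}$$

The *exits* of $v\in O$ are its neighbors in $O$, together with a symbol $*$ if $v\in B$. A *routing* $\theta$ gives each $v$ a probability distribution $\theta_v$ on its exits. The linear system
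$$a_v=s_v+\tfrac12\sum_{u\in O}\theta_u(v)a_u\qquad(v\in O) \tag{5}$$
has a unique solution, which depends continuously on $\theta$. Put $\zeta_v=\theta_v(*)a_v$ on $B$, and $\zeta_v=0$ elsewhere.

Given $y$ and its potential $g$, call an exit $u$ of $v$ *tight* if $g(u)=2g(v)$, and call $*$ tight if $g(v)=y_v$. Every vertex has a tight exit. If $g(v)>0$, take the first step towards the vertex attaining the maximum, or take $*$ if that vertex is $v$. If $g(v)=0$, all exits are tight.

If $\theta$ uses only tight exits, then multiplying (5) by $g(v)$ and summing gives $\sum_B\zeta_vy_v=\sum_Os_vg(v)$. By (4),
$$\sum_By_v(\zeta_v-f_v)\ge0 . \tag{6}$$

Let $y$ range over the probability vectors on $B$. Map $(\theta,y)$ to the set of pairs $(\theta',y')$ such that $\theta'$ uses only exits tight for $y$, and $y'$ minimizes $\sum_By'_v(\zeta_v(\theta)-f_v)$. This correspondence has a closed graph and nonempty convex values, so it has a fixed point by Kakutani's theorem. At the fixed point the left side of (6) equals $\min_B(\zeta_v-f_v)$. Hence $\zeta\ge f$.

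For this routing let $O^+=\{v\mid a_v>0\}$. Put flow $\theta_u(v)a_u/2$ on each arc $(u,v)$ inside $O^+$, and zero on the other arcs inside $O$. By (5), the balance of $z$ at $v\in O^+$ is at least
$$z_v+e_v-f_v+(a_v-s_v)-(a_v-\zeta_v)=\kappa+\zeta_v-f_v\ge\kappa .$$
At $v\in O\setminus O^+$ we have $f_v\le\zeta_v\le0$, so nothing leaves $v$. The balances on $I$ have not decreased. This proves (a).

For (b), consider the flows inside $O^+$ that produce these same balances, and take one with minimal support. Its arcs correspond to linearly independent columns of the balance equations, so any $j$ of them touch at least $j$ vertices. By Hall's theorem we can assign each arc to one of its ends, using no vertex twice.

Round the flow on an arc down if it is assigned to its head, and up if it is assigned to its tail. Only the assigned end loses balance, and it loses less than 2. The result is a feasible integer flow. ◇

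For a distribution $z$ and an integer $\lambda\ge2$, let $z^{I,\lambda}$ agree with $z$ on $I$ and equal $\lambda$ on $O$. We call $(I,z)$ a *$\lambda$-hole* if $z^{I,\lambda}$ is not $I$-solvable. In that case $z^{I,\lambda}$ is also $r$-unsolvable.

**Lemma 3.3.** *Let $z$ be $r$-unsolvable and let $\lambda\ge2$ be an integer. Then there is a $\lambda$-hole $(I,z)$ for which the set $A=\{v\in I\mid z_v<6\lambda\}$ has $|A|\ge b(I)/5$.*

*Proof.* Let $P=\{v\mid z_v<6\lambda\}$, and choose a region $I$ maximizing $|I\cap P|-b(I)/4$. Then $|J\cap P|\le\beta(J)/4$ for every extension $J$. By Lemma 3.1, $P$ carries at most half of the total of any potential. Hence
$$\sum_O(z_v-2)g(v)\ge(3\lambda-2)\sum_Og(v)\ge\lambda\sum_Og(v).$$
Lemma 3.2(b), with $x=z^{I,\lambda}$, shows that $(I,z)$ is a $\lambda$-hole.

It follows that $z^{I,\lambda}\le1$ on $N[r]$, so $N[r]\subseteq A$. Comparing $I$ with the region $\{r\}$ now gives $|A|-b(I)/4\ge-|A|/4$. ◇

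A union bound over the possible orders of magnitude of the entries of a hole would cost too much. We avoid this by first using pebbling steps to smooth the hole.

**Lemma 3.4.** *For each region $I$ there is a family of at most $25^{|I|}$ positive vectors $\rho$ on $I$ with the following property. For every $\lambda$-hole $(I,z)$, some member satisfies $z_v+1\le\rho_v$ on $I$ and*
$$\prod_{v\in I}\min\{1,\rho_v/(6\lambda)\}\le\phi_r(\lambda).$$

*Proof.* Fix a walk in $G[I]$ of length less than $2|I|$ that starts at $r$ and visits all of $I$. Let $t(v)$ be the time of its first visit to $v$. Put
$$\gamma(t)=\max_{u\in I}\big(\lceil\lg(z_u+1)\rceil-2|t-t(u)|\big),\qquad\rho_v=2^{\gamma(t(v))}.$$
Clearly $\rho_v\ge z_v+1$. Unsolvability gives $z_u<2^{t(u)}$, so $\gamma(0)=0$. The integers $\gamma(t)$ change by at most 2 at each step, so there are at most $5^{2|I|}$ possibilities for $\rho$.

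For each $v\in I$, let a vertex $u$ attaining the maximum in $\gamma(t(v))$ supply $\lfloor\rho_v/6\rfloor$ pebbles to $v$. Each costs $u$ at most $2^{|t(v)-t(u)|}$ pebbles. If $z_u=0$ then $\rho_v\le1$, and nothing is sent. Otherwise $\rho_v\le2z_u4^{-|t(v)-t(u)|}$, so in total $u$ spends at most $\frac13z_u\sum_{j\in\mathbb Z}2^{-|j|}=z_u$.

The distribution equal to $\lfloor\rho_v/6\rfloor$ on $I$ and to $\lambda$ on $O$ can thus be obtained from $z^{I,\lambda}$ by moving and discarding pebbles. It is therefore $r$-unsolvable, which gives the inequality. ◇

### 3.2 The Threshold

*Proof of Theorem 1.2, upper bound.* Let $\lambda=\lceil\Lambda\rceil$, and let $D$ be geometric of mean $\mu=6\cdot400^5\lambda$. Suppose that $D$ is $r$-unsolvable. Lemmas 3.3 and 3.4 give a triple $(I,A,\rho)$ such that $D_v+1\le\min\{\rho_v,6\lambda\}$ on $A$, and $\rho_v>6\lambda$ on $I\setminus A$.

We have $\Pr[D_v+1\le s]\le s/\mu$ for all $s>0$. So a given triple arises with probability at most
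$$\prod_{v\in A}\frac{\min\{\rho_v,6\lambda\}}{\mu}\le\Big(\frac{6\lambda}{\mu}\Big)^{|A|}\phi_r(\lambda)\le400^{-b(I)}\phi_r(\lambda).$$
Each region belongs to at most $50^{b(I)}$ triples. By (3), $D$ is $r$-unsolvable with probability at most $\phi_r(\lambda)\sum_I8^{-b(I)}\le\phi_r(\lambda)/4$. Summing over $r$ and applying Lemma 2.1, we obtain $\tau\le2n\mu\le Cn\Lambda$. ◇

For the lower bound we must control the random pebbles outside a hole. Let $D$ be geometric of mean $\mu\ge1$, and let $\lambda=256\mu$. Call an extension $J$ *light* if $D(J)\le\lambda\beta(J)/2$.

**Lemma 3.5.** *Let $I$ be a region and $m=b(I)$. With probability at least $31/32$, all extensions with $\beta(J)>m$ are light. With probability at least $16^{-m}$, all extensions are light.*

*Proof.* We have $\mathbf Ee^{D_v/(4\mu)}=(1-\mu(e^{1/(4\mu)}-1))^{-1}\le2$. If $\beta(J)>m$, then $b(I\cup J)\le2\beta(J)$, and so
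$$\Pr[D(J)\ge\lambda\beta(J)/4]\le(2e^{-16})^{\beta(J)}\le64^{-b(I\cup J)} .$$
By (3), with probability at least $31/32$ none of these events occurs. This proves the first statement.

When none occurs, an extension $J_0$ maximizing $D(J)-\lambda\beta(J)/4$ has $\beta(J_0)\le m$, because the empty extension has value 0. Comparing $J_0$ with $J_0\cup J$ gives
$$D(J\setminus J_0)\le\lambda\beta(J)/4\quad\text{for every extension }J. \tag{7}$$
At most $4^m$ extensions have $\beta\le m$. So for some fixed $J_0$ with $|J_0|\le m$, the event (7) has probability at least $\frac124^{-m}$.

This event does not involve the entries on $J_0$. Independently of it, those entries are all at most $\lambda/4$ with probability at least $2^{-m}$. The two events together make every extension light. ◇

*Proof of Theorem 1.2, lower bound.* Let $M=2^{14}$ and $\lambda=\lfloor\Lambda/(6M^5)\rfloor$. If $\lambda<256$, then $\Lambda\le C$ and there is nothing to prove. Otherwise let $D$ be geometric of mean $\mu=\lambda/256$.

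For each root $r$, take a distribution $z$ attaining $\phi_r(\Lambda)$. Take $I$ and $A$ from Lemma 3.3, and put $m_r=b(I)$. Define two events:

- $E_r$: we have $D\le z$ on $I$, and all extensions with $\beta\le m_r$ are light;
- $F_r$: some extension with $\beta>m_r$ is not light.

Suppose $E_r$ holds and $F_r$ does not. Lemma 3.1 gives $\sum_OD_vg(v)\le\lambda\sum_Og(v)$ for every potential. As $z^{I,\lambda}$ is not $I$-solvable, Lemma 3.2(a) shows that $D$ is $r$-unsolvable.

We have
$$\Pr[D_v\le z_v]\ge1-e^{-(z_v+1)/(1+\mu)}\ge\tfrac12\min\{1,(z_v+1)/(6\lambda)\}.$$
The last minimum is at least the factor of $v$ in $w_\Lambda(z)$, and for $v\in A$ it is at least $M^5$ times that factor. The entries on $I$ and on $O$ are independent, so Lemma 3.5 gives
$$\Pr[E_r]\ge(M/32)^{m_r}\phi_r(\Lambda).$$

Choose $m\ge1$ such that the roots with $m_r=m$ contribute at least $2^{-m}$ to the sum $\sum_r\phi_r(\Lambda)=1$. For such a root, $E_r$ depends only on the entries in the union $Z_r$ of all regions at $r$ with $b\le2m$. If $Z_r$ meets $Z_{r'}$, then $r'$ lies in a region at $r$ with $b\le4m$. By (3) there are at most $4m16^m\le64^m$ such $r'$, counting $r$ itself.

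These roots can therefore be split into at most $64^m$ classes, within each of which the sets $Z_r$ are disjoint. One class has $\sum\Pr[E_r]\ge(M/2^{12})^m\ge3$. Take a subset of it with $3\le\sum\Pr[E_r]\le4$.

By independence, one of these events $E_r$ occurs with probability at least $1-e^{-3}$. Since $E_r$ is decreasing and $F_r$ is increasing, Harris's inequality gives $\Pr[E_r\cap F_r]\le\Pr[E_r]/32$. So $D$ is unsolvable with probability at least $1-e^{-3}-1/8>3/4$. Lemma 2.1 gives $\tau\ge n\mu/16\ge cn\Lambda$.

The statement about bounded degree now follows from (2). ◇

### 3.3 Growth and Products

Call a hole $(I,z)$ *small* if $b(I)\le5\lg(2n)$. Let $\hat\phi_r(\lambda)$ be the largest value of $w_\lambda(z^{I,\lambda})$ over the small $\lambda$-holes at $r$, or 0 if there are none.

**Lemma 3.6.** *Let $\lambda\ge2$ be an integer. Then $\sum_r\hat\phi_r(\lambda)<1$ if $\lambda>\Lambda$, and $\sum_r\hat\phi_r(\lambda)\ge1$ if $\lambda\le\Lambda/12$.*

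*Proof.* The first statement holds because $\hat\phi_r\le\phi_r$.

For the second, the roots with $\phi_r(12\lambda)\ge1/(2n)$ contribute at least $1/2$ to $\sum_r\phi_r(12\lambda)$. For such a root, apply Lemma 3.3 to a distribution $z$ attaining $\phi_r(12\lambda)$. Since $w_{12\lambda}(z)\le2^{-|A|}$, the resulting $\lambda$-hole is small. Hence $\hat\phi_r(\lambda)\ge w_\lambda(z)\ge12\phi_r(12\lambda)$. ◇

*Proof of Corollary 1.5.* Write $\|x\|=\sum_vx_v2^{-d(v,r)}$ for the usual pebbling weight. No step increases it, and a step towards $r$ preserves it.

Among positive vectors $u$ with $\|u\|\le1$, the product $\prod_v\min\{1,u_v/\lambda\}$ has maximum $\psi_r(\lambda)$. Indeed, its logarithm is concave, and Lagrange multipliers give the maximizer $u_v=\lambda\min\{1,2^{d(v,r)-R}\}$. The distribution $\lceil u\rceil-1$ has weight less than 1, so it is $r$-unsolvable. Hence $\psi_r\le\phi_r$ for $\lambda\ge1$, and $\Gamma\le\Lambda$.

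Next let $x$ be $r$-unsolvable. As in [5], move pebbles towards $r$ until no vertex holds two. This shows that $\|x\|\le W$. Taking $u=(x+1)/(2W)$ gives $\psi_r(\Lambda/(2W))\ge\phi_r(\Lambda)$, so $\Lambda\le2W\Gamma$.

For the remaining bound assume $\Lambda\ge24$, and put $\lambda=\lfloor\Lambda/12\rfloor$. Let $x=z^{I,\lambda}$ come from a small hole. In order of decreasing distance from $r$, let each vertex send as much flow as possible to a neighbor closer to $r$, keeping integrality on arcs with an end in $I$. This leaves less than 2 at each vertex of $N[I]$ and nothing elsewhere. So $\|x+\mathbf 1_I\|\le3b(I)\le15\lg(2n)$. Scaling this vector gives $\psi_r(\lambda/(15\lg(2n)))\ge\hat\phi_r(\lambda)$, and Lemma 3.6 yields $\lambda\le15\Gamma\lg(2n)$.

Finally, all degrees are less than $2W$, so the last statement follows from Theorem 1.2. ◇

*Proof of Corollary 1.6.* Let $x$ be $(r,s)$-unsolvable on $G_1\Box G_2$. Its restrictions to the copies of $G_1$ and $G_2$ through the root are unsolvable too. These copies share only the root, whose factor in $w_\lambda(x)$ is $1/\lambda$. Some vertex outside both copies is at distance 2 from the root, and its factor is at most $4/\lambda$. Hence
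$$\phi_{(r,s)}(\lambda)\le4\phi_r(\lambda)\phi_s(\lambda).$$
At $\lambda=2\max\{\Lambda(G_1),\Lambda(G_2)\}$, the right sides sum to at most $4\cdot\frac12\cdot\frac12=1$. This proves the inequality, and the rest follows from Theorem 1.2. ◇

## 4 Thresholds below $n$

### 4.1 Plans

We pass from (1) to solvability by way of a random recursive procedure. Its constraints are imposed conditionally at every level and then rounded from the top down. This idea comes from work on the Santa Claus problem [2, 1]. Here we must also cope with resources that are present only at random, and none of them may be used twice.

A *task* is a pair $(v,K)$, where $v$ is a vertex and $K$ is a multiset with $|K|\le k$. It asks us to reach $v$ when the pebbles of $K$ are already in hand. A *plan* of height $j$ for $(v,K)$ is a probability distribution $\pi$ on finitely many *options*. Each option $o$ has a multiset $S_o$ of at most $k$ new pebbles, and satisfies the following condition.

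- If $j=0$, then $K+S_o$ is the leaf multiset of a tree for $v$ with at most one internal node.
- If $j\ge1$, then $o$ has two *children*. They are plans of height $j-1$ for tasks $(u,K_1)$ and $(v,K_2+\{u\})$, where $K_1+K_2=K+S_o$.

Choose an option, then an option of each of its children, and so on. By induction, $K$ together with all the chosen multisets $S_o$ is $v$-solvable.

The *load* of a plan on a nonempty multiset $T$ is
$$\ell(T)=\sum_o\pi(o)\big(\mathbf 1[T\le S_o]+\ell_o(T)\big),$$
where $\ell_o$ is the sum of the loads of the children of $o$, or zero at height 0. Loads vanish when $|T|>k$. A *$q$-plan* is a plan such that it, and every plan occurring within it, has $\ell(T)\le q^{|T|}$ for all nonempty $T$.

The next proof splits a solution tree repeatedly. At each stage it pays in advance for the pebbles that have become too predictable. The partition it uses is a version of the density-restoring partition of [9].

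**Lemma 4.1.** *The task $(r,\emptyset)$ has a $16k^2q_r$-plan of height $h$.*

*Proof.* Put $q=2q_r$. There is a random $r$-solvable $L$ that satisfies (1) and has all entries less than $k$. If $q_r>1/2$, take $L=\{r\}$. Otherwise, condition an optimal $L$ on having all entries less than $k$, an event of probability at least $1-nq_r^k\ge1/2$. After discarding pebbles, we may assume that $L$ is the leaf multiset of a random tree for $r$, on a finite probability space.

A *cell* of depth $i\le h$ consists of an event $E$, a task $(v,K)$, a multiset $H$, and a tree for $v$ for each outcome in $E$. The leaves of this tree are marked *given* or *open*. The given leaves form $K$, and the open leaves form a random multiset $U$. We require:

1. $H+U\le L$ on $E$, $|H|\le h^2$, $|K|\le|H|+i$, and the tree has at most $1+(2/3)^ink$ internal nodes;
2. $\Pr[E]\ge n^{-2i}(2q)^{|H|}(2k)^{|K|}$;
3. $\Pr[U\ge T\mid E]\le(4kq)^{|T|}$ whenever $|T|\le2h^2$.

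The whole space, with $v=r$ and $K=H=\emptyset$, is a cell of depth 0. At depth $h$ every tree has at most one internal node, since $(2/3)^hnk<1$.

Consider a cell of depth $i<h$. We cut each of its trees at a node, whose label we call $u$. This gives a lower tree for $u$, and an upper tree for $v$ in which the cut node is a new given leaf. If there are $N\ge2$ internal nodes, they form a tree of maximum degree at most 3, so we can cut in such a way that each part has at most $(2N+1)/3$ of them. If $N\le1$, we cut at the root.

We treat the lower and upper sides separately, in the same way. Fix a side, and denote its root label by $v'$, its given leaves by $K'$, and its open leaves by $U'$. Classify the outcomes in $E$ by $u$ and by the submultiset of $K$ that goes to the other side. At most $nk^j$ classes lose exactly $j$ elements of $K$. On each of these, $(v',K')$ is constant and $|K'|\le|K|-j+1$.

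Let $R$ be such a class. As long as $\Pr[R]>n^{-3/2}(2k)^{-j}\Pr[E]$, choose a multiset $S$ with $|S|\le3h^2$ that maximizes
$$\Pr[R\cap\{U'\ge S\}]\,(4kq)^{-|S|}.$$
Remove $E'=R\cap\{U'\ge S\}$ from $R$. On $E'$, mark a set of open leaves forming $S$ as given.

We claim that $E'$, with task $(v',K'+S)$ and multiset $H+S$, is a cell of depth $i+1$. Comparison with $S=\emptyset$ gives
$$\Pr[E']\ge(4kq)^{|S|}\Pr[R]\ge n^{-2i-3/2}(2q)^{|H+S|}(2k)^{|K|-j+|S|},$$
where $R$ is taken before the removal. Since $2k\le\sqrt n$, condition 2 follows.

On $E'$ we have $L\ge H+S$, and $|H+S|\le k$. So (1) gives $\Pr[E']\le q^{|H+S|}$. Together with condition 2, this yields $2^{|H+S|}\le n^{2h}\le2^{h^2}$. Thus $|H+S|\le h^2$, and the rest of condition 1 is immediate. In particular $|S+T|\le3h^2$ whenever $|T|\le2h^2$, so condition 3 follows from the maximality of $S$. This proves the claim.

The outcomes never removed make up at most a fraction $\sum_jnk^jn^{-3/2}(2k)^{-j}\le2/\sqrt n$ of $E$. So all but a fraction $\delta=4/\sqrt n$ of $E$ lies in a new cell on both sides.

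We now attach a plan to every cell, starting at depth $h$. There we pick a random outcome in $E$ and take $S_o=U$. At smaller depths we pick a random outcome in $E$, conditioned on lying in new cells on both sides. If these cells were formed using $S_1$ and $S_2$, then the option has $S_o=S_1+S_2$, and its children are the plans of the two cells. In all cases $|S_o|\le2h^2$.

Let $m_T(U)$ be the largest integer $m$ with $mT\le U$. We claim that the plan of a cell of depth $i$ satisfies
$$\ell(T)\le(1-\delta)^{-(h-i)}\,\mathbf E[m_T(U)\mid E].$$
This is clear for $i=h$. For $i<h$, let $U_1,U_2$ be the open leaves in the two new cells. On a side where the outcome was never removed, take the corresponding $S$ and $U$ to be empty. Then $S_1+S_2+U_1+U_2\le U$, and so
$$\mathbf 1[T\le S_1+S_2]+m_T(U_1)+m_T(U_2)\le m_T(U).$$
Dropping the conditioning in the definition of the plan costs a factor of at most $(1-\delta)^{-1}$. Averaging the induction hypothesis over the new cells on each side now proves the claim.

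Since $m_T(U)\le k\mathbf 1[U\ge T]$, condition 3 gives $\ell(T)\le2k(4kq)^{|T|}\le(8k^2q)^{|T|}$ for $1\le|T|\le2h^2$. For larger $T$ the load is zero. ◇

### 4.2 Carrying Out a Plan

Put $\epsilon=h^{-8}$. Call an event *likely* if it fails with probability at most $e^{-ch^4}$. There are $e^{O(h^3)}$ multisets of size at most $k$, and an intersection of that many likely events is likely.

We use two standard inequalities. The first is Janson's inequality [10]. Let $Y$ be a random set with independent elements, and let $Z=\sum_oZ_o$, where $Z_o$ is a nonnegative multiple of $\mathbf 1[S_o\subseteq Y]$. Then
$$\Pr[Z<\mathbf EZ-t]\le e^{-t^2/(2\bar\Delta)},\qquad\text{where }\bar\Delta=\sum_{S_o\cap S_{o'}\ne\emptyset}\mathbf E[Z_oZ_{o'}].$$
The sum is over ordered pairs and includes $o=o'$. The weighted form follows from the usual one by repeating sets.

The second is the Chernoff bound for adapted variables. If $0\le\xi_i\le b$, and $\sum_i\mathbf E[\xi_i\mid\text{past}]\le m$ always, then
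$$\Pr\Big[\sum_i\xi_i>(1+\eta)m\Big]\le e^{-\eta^2m/(3b)}\qquad(0<\eta\le1). \tag{8}$$

**Lemma 4.2.** *Let $Y$ contain each element of a finite set $X$ independently with probability $p$. Let sets $S_o\subseteq X$ of size at most $k$ have weights $\omega_o\ge0$. Suppose that $\sum_{S_o\supseteq T}\omega_o\le(\epsilon p)^{|T|}$ for every $T\subseteq X$, including $T=\emptyset$. Then it is likely that*
$$\sum_o\omega_o-\frac1h\le\sum_o\omega_op^{-|S_o|}\mathbf 1[S_o\subseteq Y]\le1+\frac1h .$$

*Proof.* Call the middle sum $Z$, so that $\mathbf EZ=\sum_o\omega_o$. For every $U\subseteq X$,
$$\sum_o\omega_op^{-|S_o\cap U|}\le\sum_{T\subseteq U}\epsilon^{|T|}=(1+\epsilon)^{|U|}.$$
Expanding $Z^m$ and summing over one index at a time gives $\mathbf EZ^m\le e^{\epsilon km^2}$. By Markov's inequality, $\Pr[Z>1+1/h]\le\exp(4m^2h^{-6}-m/(2h))$. Taking $m=\lfloor h^5/16\rfloor$ proves the upper bound.

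The same estimate without the term $T=\emptyset$ gives $\bar\Delta\le(1+\epsilon)^k-1\le8h^{-6}$. Janson's inequality proves the lower bound. ◇

**Lemma 4.3.** *If every task $(r,\emptyset)$ has a $q$-plan of height $h$, then $\min\{\tau,n\}\le20h^{18}qn$.*

*Proof.* We may assume $10h^{18}q\le1$. Put $p=h^{15}q$ and $X=V\times\{1,\dots,k\}$. Identify a multiset $S$ of size at most $k$ with the set $\{(v,i)\mid i\le S_v\}\subseteq X$.

Fix $r$. We carry out its plan in $h+1$ rounds, one for each level. Each round uses a fresh random set $Y\subseteq X$ of density $p$, in which $(v,i)$ represents a pebble on $v$.

**Claim.** *Suppose we have a list of at most $2^h$ $q$-plans of equal height. Suppose their total load on each nonempty $T$ is at most $Mq^{|T|}$, where $h^6\le M\le h^7$. Then it is likely that we can choose one option from each plan so that the chosen $S_o$ are disjoint subsets of $Y$, and their children have total load at most $(1+6/h)Mq^{|T|}$ on each nonempty $T$.*

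Assume the claim for now. Start with the plan for $(r,\emptyset)$ and $M=h^6$, and after each round pass to the list of children. Since $(1+6/h)^h\le h$, the claim applies in every round. So it is likely that the pebbles of all the rounds together are $r$-solvable.

The numbers of these pebbles on different vertices are independent. Each is at least $j$ with probability at most $((h+1)kp)^j\le(5h^{18}q)^j$. They are therefore dominated by the geometric distribution of mean $10h^{18}q$. A union bound over $r$ and Lemma 2.1 finish the proof of the lemma.

It remains to prove the claim. From now on, sums over $o$ run over the options of all plans in the list. A multiset containing a given nonempty set $T\subseteq X$ contains the least such multiset, whose size is at least $|T|$. Hence
$$\sum_{S_o\supseteq T}\pi(o)\le Mq^{|T|}\le(\epsilon p)^{|T|}. \tag{9}$$
Put $\pi'(o)=\pi(o)p^{-|S_o|}\mathbf 1[S_o\subseteq Y]$. It is likely that all of the following hold:

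(a) the options of each plan have total $\pi'$-mass between $1-1/h$ and $1+1/h$;

(b) $\sum_{S_o\ni x}\pi'(o)\le2\epsilon$ for each $x\in X$;

(c) $\sum_o\pi'(o)\ell_o(T)\le(1+1/h)Mq^{|T|}$ for each nonempty multiset $T$.

Each follows from Lemma 4.2 and (9). For (a), use the weights $\pi(o)$ of one plan. For (b), use the sets $S_o\setminus\{x\}$ with $x\in S_o$ and the weights $\pi(o)/(Mq)$, and note that $Mq/p\le\epsilon$. For (c), use the weights $\pi(o)\ell_o(T)/(Mq^{|T|})$. These sum to at most 1, and each is at most $\pi(o)$ because $\ell_o(T)\le2q^{|T|}$.

Fix such a $Y$ and go through the list in order. Call an option *blocked* if its set meets a set already chosen. If the unblocked options of the current plan have $\pi'$-mass less than $1-2/h$, stop. Otherwise choose one of them with probability proportional to $\pi'$. Given the past, an option $o$ is chosen with probability at most $\pi'(o)/(1-2/h)$. The variables $\xi_i$ below are taken to be zero after a stop.

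Fix a plan in the list, and let $\xi_i$ be the $\pi'$-mass of those of its options that meet the $i$th chosen set. By (b), $\xi_i\le2k\epsilon$. By (a) and (b), the conditional expectations sum to at most $8k\epsilon\le1/(2h)$. Apply (8) with $m=1/(2h)$ and $\eta=1$. It is likely that no plan ever has blocked mass above $1/h$, and then the process does not stop.

Now fix $T$, and let $\xi_i=\ell_o(T)\le2q^{|T|}$ for the $i$th chosen option $o$. By (c), we may apply (8) with $m=(1+4/h)Mq^{|T|}$ and $\eta=1/h$. The total exceeds $(1+6/h)Mq^{|T|}$ with probability at most $e^{-M/(6h^2)}\le e^{-h^4/6}$. A union bound over $T$ proves the claim. ◇

*Proof of Theorem 1.3.* Lemmas 4.1 and 4.3 give $\min\{\tau,n\}\le320h^{18}k^2Qn$, which is the upper bound.

A uniform distribution of size $\tau$ contains a given multiset of size $s\le\tau$ with probability
$$\prod_{i=0}^{s-1}\frac{\tau-i}{n+\tau-1-i}\le(\tau/n)^s .$$
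Conditioning on solvability at most doubles this, so $Q\le2\tau/n$. Since also $Q\le1$, the lower bound follows. The final statement follows from Theorem 1.2 and the identity $n\tau=\min\{\tau,n\}\max\{\tau,n\}$. ◇

To see that an unbounded factor is needed, arrange $s^3$ independent sets of size $s$ in a cycle, and join consecutive sets completely. Thus $n=s^4$. Choose $j$ uniformly from $\{1,\dots,s\}$. Put a pebble on a random vertex in each of the $j$ sets following that of $r$, and add a second pebble to the last one. This distribution is $r$-solvable and shows that $Q\le1/s$.

Now let $D$ be geometric of mean $c\ln n/(s\ln\ln n)$, with $c$ small. Almost surely no set holds more than $\ln^2n$ pebbles. A given run of $2\lceil3\lg\ln n\rceil+1$ consecutive sets is empty with probability at least $n^{-1/2}$, so almost surely some such run is empty. For a root in its middle set, the pebbling weight of $D$ is less than 1. By Lemma 2.1, $\min\{\tau,n\}\ge cnQ\lg n/\lg\lg n$.

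*Proof of Theorem 1.4.* Take the largest integer $\lambda\in[2,n]$ with $\sum_r\hat\phi_r(\lambda)\ge1$, or 1 if there is none. By Lemma 3.6 it is within a constant factor of $\Lambda$.

To compute $\hat\phi_r(\lambda)$ we may assume $z\le\lambda$ on $I$. This leaves $n^{O(\lg n)}$ candidates for a small hole. Adding up the balances shows that a feasible flow for $z^{I,\lambda}$ has total value at most $n^2$. Only $O(\lg^2n)$ arcs have an end in $I$. Trying all integer values on these arcs reduces $I$-solvability to $n^{O(\lg^2n)}$ linear programs. By Theorem 1.2 we obtain $\max\{\tau,n\}$ within a constant factor.

Next consider plans. Options with the same multiset and the same pair of child tasks can be merged by mixing their children, since loads are linear. Merging from the top down, we may assume that the options of every plan are indexed by the $n^{O(k)}$ possible choices of these data.

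Introduce a nonnegative variable for each descending sequence of options and children, representing the product of the probabilities along it. There are $n^{O(kh)}$ variables. Multiply the conditions $\sum_o\pi(o)=1$ and $\ell(T)\le q^{|T|}$ of each inner plan by the probability of reaching that plan. They then become linear in the variables. Conversely, any solution gives a $q$-plan, by taking ratios and discarding options of probability zero. So the existence of a $q$-plan is a linear program of size $2^{O(\lg^4n)}$.

Let $q^*$ be the least integer power of 2 for which all tasks $(r,\emptyset)$ have $q^*$-plans of height $h$. Lemmas 4.1 and 4.3, with the lower bound of Theorem 1.3, give
$$\frac{nq^*}{64k^2}\le\min\{\tau,n\}\le20h^{18}nq^* .$$
In particular only $O(\lg n)$ powers of 2 need to be tried. Combining the two estimates gives $\tau$ within a factor $O(\lg^{22}n)$. ◇
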